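\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\un}[1]{\mathbf 1_{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A pathwise construction of the reflected string]
{A pathwise construction of the random string reflected in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bounebache's theorem that the $\R^d$-valued stochastic
heat equation with space-time white noise, a convex potential and normal
reflection in a convex domain has a pathwise unique strong solution. By applying
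the scalar maximum principle to convex functions of the penalized solutions, we
show that these solutions converge uniformly, path by path. The proof uses no
Dirichlet forms and no invariant measure, and it removes the integrability
assumption on the potential. We also recover the description of the set which
carries the reflection measure.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove by elementary means that a random string
confined to a convex region has a well-posed dynamics. Given an open convex set
$O\subset\R^d$ with inner unit normal $n$, two points $a,b\in O$ and a convex
function $\varphi$ on $\overline O$, we look for a function $u$ and a measure
$\eta$ such that
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\displaystyle \frac{\partial u}{\partial t}
=\frac12\frac{\partial^2u}{\partial\theta^2}
-\frac12\,\partial_0\varphi(u)+n(u)\,\eta+\dot W,\\[3mm]
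u(0,\theta)=x(\theta),\quad u(t,0)=a,\quad u(t,1)=b,\\[2mm]
u\in\overline O,\quad \eta\geq0,\quad \eta(\{u\notin\partial O\})=0.
\end{array}\right.
\end{equation}
Here $t\in[0,T]$, $\theta\in[0,1]$, $\dot W$ is an $\R^d$-valued space-time white
noise and $\partial_0\varphi$ is the minimal section of the subdifferential of
$\varphi$.

When $O$ is a half-line, Nualart and Pardoux \cite{nupa} solved equations of this
type path by path, by penalization and comparison. For $d\geq2$ solutions cannot
be compared and the penalization term has no sign. Well-posedness in this case is
due to Bounebache \cite{bou}. His proof starts from a Markov process given by the
theory of log-concave measures of \cite{asz}, and obtains its joint continuity
from tightness in the stationary case and the strong Feller property. The
measure $\eta$ is then built from additive functionals, by means of Hariya's
integration by parts formula \cite{hari} and the Fukushima decomposition.
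Finally an exceptional set of initial conditions is removed and a
Yamada--Watanabe theorem is applied. We know of no other proof of this result.

Our approach is to estimate the heat potential $G|f^\gep|$ of the penalization
term $f^\gep$. We write the stochastic convolution as a smooth function plus a
uniformly small one, and subtract the small part from the penalized solution
$u^\gep$. The maximum principle, applied to a squared norm, then bounds
$G|f^\gep|$ in the \emph{uniform} norm. Two more applications of the same
principle show that $u^\gep$ is uniformly Cauchy. This gives at once continuity
and adaptedness of the limit, for every initial condition, and $\eta$ is read off
from the limit of $f^\gep$. Apart from the H\"older continuity of the stochastic
convolution, the only probabilistic input is that its spatial increments look
like those of a Brownian motion.

Several ingredients are borrowed. Inequality \eqref{coer}, and the use of a total
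variation bound in a Cauchy estimate, come from the finite-dimensional Skorokhod
problem of Tanaka \cite{tanaka} and C\'epa \cite{cepa}. R\u{a}\c{s}canu
\cite{rascanu} extended this scheme to Hilbert spaces; there the driving path
must take values in the state space, which excludes white noise, and the
estimates are in the Hilbert norm. Penalization has also been used for systems in
a convex domain with spatially regular noise, see Zhang \cite{zhang} and
Matoussi, Sabbagh and Zhang \cite{msz}. What we add to this scheme is its
pointwise form, in which the total variation is replaced by the heat potential.
Lemma \ref{confine} is a variant of the invariance of convex sets for parabolic
systems \cite{wein}, and Lemma \ref{null} combines a covering argument of
Zaj\'\i\v{c}ek \cite{zaj} with mixing in the sense of R\'enyi \cite{renyi}.
Uniqueness follows from an energy inequality, as in \cite{nupa,bou}. All these
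steps are proved below, and no result of \cite{bou} is used.

\medskip
Section 2 contains the definition of solutions and the statements. In section 3
we set up the penalized equation, and in section 4 we prove that its solutions
converge. The limit is identified in section 5, and section 6 completes the proof
of well-posedness with uniqueness. Section 7 is a complement, in which we derive
the second theorem of \cite{bou}, on the structure of $\eta$.

\section{Notations and setting}

Let $O\subset\R^d$ be open and convex, possibly unbounded, with a $C^1$ boundary.
Thus for $y\in\partial O$ the inner normal $n(y)$ is the only unit vector $v$
such that
\begin{equation}\label{normal}
v\cdot(c-y)\geq0\qquad\forall\,c\in\overline O.
\end{equation}
Let $\varphi:\overline O\to[0,+\infty]$ be convex, l.s.c.\ and finite on $O$, and
set $\varphi:=+\infty$ outside $\overline O$. We write $\partial_0\varphi(y)$ for
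the element of minimal norm of the subdifferential $\partial\varphi(y)$, with
$|\partial_0\varphi(y)|:=+\infty$ if $\partial\varphi(y)=\emptyset$.

The scalar product and the norm of $H:=L^2([0,1];\R^d)$ are
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We set $u_t:=u(t,\cdot)$,
$Q_{s,t}:=\,]s,t]\times[0,1]$ and $Q:=Q_{0,T}$. Integrals in which no measure is
displayed are Lebesgue integrals.

\begin{definition}\label{def}
Let $x\in C([0,1];\overline O)$. A weak solution of \eqref{spde} is an adapted
triple $(u,\eta,W)$ on a complete filtered probability space, where $W$ consists
of $d$ independent Brownian sheets, such that $\E[\|u_t-x\|^2]\to0$ as
$t\downarrow0$ and, almost surely:
\begin{itemize}
\item $u\in C(Q;\overline O)$, and $u(t,0)=a$, $u(t,1)=b$ for $t>0$;
\item $\eta$ is a positive measure on $Q$, finite on $Q_{s,T}$ for all $s>0$, and
$\eta(\{u\notin\partial O\})=0$;
\item $|\partial_0\varphi(u)|$ is locally integrable on $]0,T]\times\,]0,1[$;
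\item for all $h\in C^2_c(]0,1[;\R^d)$ and $0<s\leq t\leq T$
\begin{equation}\label{weak}
\begin{split}
\langle u_t-u_s,h\rangle={}&\frac12\int_{Q_{s,t}}
\big(h''\cdot u-h\cdot\partial_0\varphi(u)\big)\\
&+\int_{Q_{s,t}}h\cdot n(u)\,d\eta+\int_{Q_{s,t}}h\cdot dW.
\end{split}
\end{equation}
\end{itemize}
The solution is strong if $(u,\eta)$ is adapted to the completed filtration of
$W$. Pathwise uniqueness means that two weak solutions with the same $x$ and $W$
are a.s.\ equal.
\end{definition}

Our main goal is the following statement.

\begin{theorem}\label{main}
For every $x\in C([0,1];\overline O)$, equation \eqref{spde} has a strong
solution, and pathwise uniqueness holds among weak solutions.
\end{theorem}

This is \cite[Theorem 2.2]{bou}, without the hypothesis
$\int_O|\partial_0\varphi|^2<+\infty$ made there. By uniqueness, the solutions for
different $T$ define a solution for all times. We shall also obtain
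\cite[Theorem 2.3]{bou}, again without this hypothesis.

\begin{theorem}\label{main2}
Let $\cS$ be the set of all $(t,\theta)$, $t>0$, such that $\theta$ is the one and
only point of $[0,1]$ at which $u_t$ belongs to $\partial O$. Then a.s.\ $\cS$ is
a Borel set and $\eta(\cS^c)=0$.
\end{theorem}

\subsection{Notations}
The letter $C$ stands for deterministic constants, which may depend on
$O,\varphi,a,b,x,T$ but never on the penalization parameter $\gep>0$. Set
\[
A:=\tfrac12\,\partial\varphi,\qquad
A_\gep:=\gep^{-1}\big(I-(I+\gep A)^{-1}\big).
\]
We use the following textbook facts, see \cite[Chapter II]{bre}. The operator $A$
is monotone, has a closed graph, and is non-empty and locally bounded in $O$. Its
Yosida approximation $A_\gep:\R^d\to\R^d$ is monotone and $\gep^{-1}$-Lipschitz,
and
\begin{equation}\label{yosida}
A_\gep(y)\in A\big(y-\gep A_\gep(y)\big),\qquad
|A_\gep(y)|\leq\tfrac12|\partial_0\varphi(y)|.
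\end{equation}
In particular $y-\gep A_\gep(y)\in\overline O$.

Fix $r\in\,]0,1]$ such that the closed $2r$-neighbourhood of the segment $[a,b]$
lies in $O$. On this neighbourhood $|A_\gep|\leq C$. Taking for $v$ a unit vector
in the direction of $A_\gep(y)$ in the inequality
$(A_\gep(y)-A_\gep(c+rv))\cdot(y-c-rv)\geq0$, we find
\begin{equation}\label{coer}
r\,|A_\gep(y)|\leq A_\gep(y)\cdot(y-c)+C(1+|y-c|)
\end{equation}
for all $y\in\R^d$ and all $c$ with $\dist(c,[a,b])\leq r$.

Let $L:=\partial_t-\frac12\partial^2_\theta$ and let $(P_t)$ be the associated
semigroup on $[0,1]$ with zero boundary conditions, so that
$P_te_j=e^{-\pi^2j^2t/2}e_j$ for $e_j(\theta):=\sqrt2\sin(\pi j\theta)$. The heat
potential of a bounded Borel function $f$ on $Q$ is
\[
(Gf)_t:=\int_0^tP_{t-s}f_s\,ds.
\]
The operator $G$ preserves positivity and $G1\leq T$. Moreover $Gf$ belongs to the
space $C_0$ of continuous functions on $\overline Q$ which vanish when $t=0$ or
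$\theta\in\{0,1\}$. Finally, $\ell(\theta):=a+\theta(b-a)$.

\section{The approximating equation}

Let $W$ be given and let $w_t:=\int_0^tP_{t-s}\,dW_s$ be the stochastic
convolution. This centred Gaussian field satisfies the classical bound
\[
\E\big[|w(t,\theta)-w(s,\sigma)|^2\big]\leq C\big(|t-s|^{1/2}+|\theta-\sigma|\big),
\]
see e.g.\ \cite[Chapter 3]{walsh}. By Kolmogorov's criterion we may assume that
$w\in C_0$ and that $w$ is $\frac15$-H\"older on $\overline Q$, with a random
constant $\Lambda\geq1$ which has moments of all orders.

Since $A_\gep$ is Lipschitz, Picard iteration gives for each path of $w$ a unique
bounded solution on $Q$ of
\begin{equation}\label{appro}
u^\gep=\ell+P_t(x-\ell)+w-Gf^\gep,\qquad f^\gep:=A_\gep(u^\gep).
\end{equation}
It is adapted to the filtration of $W$. Equation \eqref{appro} is the mild form of
$Lu^\gep=-f^\gep+\dot W$, so that for $h,s,t$ as in \eqref{weak}
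\begin{equation}\label{weakappro}
\langle u^\gep_t-u^\gep_s,h\rangle
=\int_{Q_{s,t}}\Big(\frac12\,h''\cdot u^\gep-h\cdot f^\gep\Big)
+\int_{Q_{s,t}}h\cdot dW.
\end{equation}
We need two simple tools. The first one splits the noise.

\begin{lemma}\label{split}
For every $\delta\in\,]0,1]$ we can write $w=\rho+Gk$, where $k$ and $Gk$ are
smooth on $\overline Q$, $\|\rho\|_\infty\leq\delta$ and
$\|k\|_\infty\leq C\delta^{-10}\Lambda^{11}$.
\end{lemma}

\begin{proof}
Extend $w$ by $0$ for $t<0$, and as an odd $2$-periodic function of $\theta$. Let
$\tilde w$ be its convolution with a mollifier of scale $\tau\leq1$, even in
$\theta$ and supported in $\{t>0\}$. Then $\tilde w$ is smooth and belongs to
$C_0$, so that $\tilde w=Gk$ with $k:=L\tilde w$. We have
$\|w-\tilde w\|_\infty\leq C\Lambda\tau^{1/5}$ and
$\|k\|_\infty\leq C\Lambda\tau^{-2}$, with $C\geq1$. Take
$\tau:=(\delta/(C\Lambda))^5$.
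\end{proof}

The second one is the maximum principle, together with the energy inequality.

\begin{lemma}\label{max}
Let $l,y:[0,1]\to\R^d$ be respectively affine and continuous, let $f:Q\to\R^d$ be
bounded and Borel, and let $z:=l+P_t(y-l)+Gf$. For every convex $C^1$ function
$\beta:\R^d\to[0,+\infty[$ we have on $Q$
\begin{equation}\label{mp}
\beta(z)\leq\|\beta(l)\|_\infty+\|\beta(y)\|_\infty
+G\big[\nabla\beta(z)\cdot f\big].
\end{equation}
If $l=0$, then moreover
\begin{equation}\label{energy}
\int_Q|\partial_\theta z|^2\leq\|y\|^2+2\int_Qz\cdot f.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is smooth, and that $y-l$ and $f$ are smooth and
compactly supported in the interior of their domains. Then $z$ is smooth on
$\overline Q$ and
\[
L\beta(z)=\nabla\beta(z)\cdot f
-\tfrac12\,D^2\beta(z)[\partial_\theta z,\partial_\theta z]
\leq\nabla\beta(z)\cdot f.
\]
Hence $\beta(z)\leq\|\beta(l)\|_\infty+P_t\beta(y)+G[\nabla\beta(z)\cdot f]$. If
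$l=0$, integrating $z\cdot Lz=z\cdot f$ over $Q$ gives \eqref{energy}. In general,
mollify $\beta$, and approximate $y$ and $f$ boundedly and a.e.\ by data as above.
The corresponding functions $z$ converge boundedly and pointwise on $Q$. Both
inequalities pass to the limit, by dominated convergence and by lower
semicontinuity of the left hand side of \eqref{energy}.
\end{proof}

\section{Uniform convergence}

In this section a path of $w$ is fixed. We apply \eqref{mp} three times: to bound
$f^\gep$, to confine $u^\gep$ near $\overline O$, and to compare two
approximations.

\begin{lemma}\label{bounds}
With $N:=\Lambda^{11}$ we have
\[
\|u^\gep\|_\infty\leq CN,\qquad
\big\|G|f^\gep|\big\|_\infty+\int_Q|f^\gep|\leq CN^2.
\]
Moreover the family $(\partial_\theta(u^\gep-w))_{\gep>0}$ is bounded in $L^2(Q)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} with $\delta=r$ and set
\[
z:=u^\gep-\ell-\rho=P_t(x-\ell)+G[k-f^\gep].
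\]
By \eqref{coer} with $y=u^\gep$ and $c=\ell+\rho$,
\begin{equation}\label{dissip}
z\cdot(k-f^\gep)\leq-r|f^\gep|+CN(1+\|z\|_\infty).
\end{equation}
Therefore \eqref{mp}, with $l=0$ and $\beta=|\cdot|^2$, yields
\[
|z|^2+2r\,G|f^\gep|\leq CN(1+\|z\|_\infty)\qquad\text{on }Q.
\]
Since $z$ is bounded, this gives first $\|z\|_\infty\leq CN$ and then
$G|f^\gep|\leq CN^2$. Inserting \eqref{dissip} in \eqref{energy} we obtain
$\int_Q|\partial_\theta z|^2+2r\int_Q|f^\gep|\leq CN^2$. Finally
$u^\gep-w=z+\ell-Gk$, and $\ell-Gk$ is smooth and does not depend on $\gep$.
\end{proof}

\begin{lemma}\label{confine}
As $\gep\to0$, both $\dist(u^\gep,O)$ and $\gep f^\gep$ tend to $0$ uniformly on
$Q$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} with an arbitrary $\delta$ and set
\[
z:=u^\gep-\rho=\ell+P_t(x-\ell)+G[k-f^\gep].
\]
Let $K$ be the closed $\alpha$-neighbourhood of $O$, with
$\alpha:=\delta+\gep\|k\|_\infty$. The function $\beta:=\dist(\cdot,K)^2$ is convex
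and $C^1$. At a point of $Q$ where $z\notin K$, the gradient $\nabla\beta(z)$ is a
positive multiple of a unit vector $v$ such that $v\cdot(z-c)\geq0$ for all
$c\in K$. We may take $c=u^\gep-\gep f^\gep+\alpha v$, and this gives
\[
\gep\,v\cdot f^\gep\geq\alpha+v\cdot\rho\geq\gep\|k\|_\infty.
\]
Thus $\nabla\beta(z)\cdot(k-f^\gep)\leq0$ everywhere. Since
$\beta(\ell)=\beta(x)=0$, \eqref{mp} shows that $\beta(z)=0$, whence
$\dist(u^\gep,O)\leq2\delta+\gep\|k\|_\infty$. Letting $\gep\to0$ and then
$\delta\to0$ proves the first claim.

The maps $\gep A_\gep$ are $1$-Lipschitz and, by \eqref{yosida}, tend to $0$
pointwise on $O$, hence uniformly on bounded subsets of $O$. As the $u^\gep$ are
uniformly bounded, the second claim follows from the first.
\end{proof}

\begin{prop}\label{conv}
As $\gep\to0$, $u^\gep$ converges uniformly on $Q$ to a function
$u\in C(Q;\overline O)$, and $\partial_\theta(u-w)\in L^2(Q)$.
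\end{prop}

\begin{proof}
Let $z:=u^\gep-u^{\gep'}=G[f^{\gep'}-f^\gep]$. By \eqref{yosida} and the
monotonicity of $A$ we have
$(z-\gep f^\gep+\gep'f^{\gep'})\cdot(f^\gep-f^{\gep'})\geq0$. Therefore, by
\eqref{mp},
\[
|z|^2\leq2\,G\big[z\cdot(f^{\gep'}-f^\gep)\big]
\leq2\,\|\gep f^\gep-\gep'f^{\gep'}\|_\infty\;G\big[|f^\gep|+|f^{\gep'}|\big].
\]
By Lemmas \ref{bounds} and \ref{confine}, the right hand side tends to $0$
uniformly as $\gep,\gep'\to0$. The same two lemmas give the stated properties of
the limit.
\end{proof}

\section{Existence of strong solutions}

The limit $u$ is adapted to the filtration of $W$, since each $u^\gep$ is. By
\eqref{appro} we have $u-\ell-P_t(x-\ell)\in C_0$. Hence $u$ has boundary values
$a$ and $b$, and $\|u_t-x\|\to0$ as $t\downarrow0$. Since
$\|u\|_\infty\leq C\Lambda^{11}$, also $\E[\|u_t-x\|^2]\to0$. It remains to
identify the limit of $f^\gep$.

\subsection{The non-linearity}
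We show first that $u$ spends no time on $\partial O$, nor at the points where
$\varphi$ is not differentiable.

\begin{lemma}\label{null}
Almost surely, for Lebesgue-a.e.\ $(t,\theta)\in Q$, the point $u(t,\theta)$ lies
in $O$ and $A(u(t,\theta))$ is a singleton.
\end{lemma}

\begin{proof}
\emph{Step 1.} Call a closed set $\Gamma\subset\R^d$ \emph{thin} if there is a unit
vector $v$ such that
\begin{equation}\label{thin}
v\cdot(y'-y)\leq\tfrac12|y'-y|\qquad\forall\,y,y'\in\Gamma.
\end{equation}
Let $B$ be a monotone operator on $\R^d$. For distinct $p,q\in\bbQ^d$, let
$\Gamma_{p,q}$ be the set of all $y$ such that $B(y)$ meets both balls of radius
$|p-q|/4$ centred at $p$ and at $q$. Given $y,y'\in\Gamma_{p,q}$, choose
$p'\in B(y)$ in the first ball and $q'\in B(y')$ in the second. From
$(p'-q')\cdot(y'-y)\leq0$ we get $(p-q)\cdot(y'-y)\leq\frac12|p-q|\,|y'-y|$, so
the closure of $\Gamma_{p,q}$ is thin. Every point at which $B$ has two values
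belongs to some $\Gamma_{p,q}$.

We apply this to $A$, and to the operator $B(y):=\{0,-n(y)\}$, $y\in\partial O$,
which is monotone by \eqref{normal}. It is then enough to prove that
$\E\int_QY=0$, where $Y:=\un{\{u\in\Gamma\}}$ and $\Gamma$ is a fixed thin set.

\emph{Step 2.} With $v$ as in \eqref{thin}, set
\[
\chi(\xi):=1\wedge\big(v\cdot\xi-\tfrac12|\xi|\big)^+,\qquad
D_\tau u(t,\theta):=\frac{u(t,\theta+\tau)-u(t,\theta)}{\sqrt\tau}.
\]
The function $\chi$ is $2$-Lipschitz, and $\chi(D_\tau u(t,\theta))=0$ whenever
$Y(t,\theta)=Y(t,\theta+\tau)=1$. Therefore, for $\theta\leq1-\tau$,
\[
Y\,\chi(D_\tau w)\leq|Y(t,\theta+\tau)-Y(t,\theta)|+2\,|D_\tau(u-w)|.
\]
The integral of the right hand side tends to $0$ as $\tau\downarrow0$, because
translations are continuous in $L^1$ and $\partial_\theta(u-w)\in L^2(Q)$. Since
the left hand side is at most $1$,
\begin{equation}\label{zero}
\lim_{\tau\downarrow0}\int_0^T\!\!\int_0^{1-\tau}
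\E\big[Y\,\chi(D_\tau w)\big]\,d\theta\,dt=0.
\end{equation}

\emph{Step 3.} Fix $t>0$ and $\theta\in\,]0,1[$. The components of $w$ are
independent, and
\[
\E[w^i(t,\theta)\,w^i(t,\sigma)]=\theta\wedge\sigma-\theta\sigma
-\sum_{j\geq1}\frac{e^{-\pi^2j^2t}}{\pi^2j^2}\,e_j(\theta)\,e_j(\sigma).
\]
The last two terms are smooth, so the covariance matrix of
$\xi_\tau:=D_\tau w(t,\theta)$ tends to the identity. Next, let $g$ be smooth and
compactly supported in the interior of $Q$, and let $W(g):=\int_Qg\cdot dW$. Then
$\E[\xi_\tau W(g)]=D_\tau Gg(t,\theta)\to0$, since $Gg$ is smooth. Thus, jointly
with finitely many $W(g)$, the Gaussian vector $\xi_\tau$ converges in law to a
standard Gaussian vector $\xi$ independent of them. Consequently
\[
\E[Z\,\chi(\xi_\tau)]\to\E[Z]\;\E[\chi(\xi)]
\]
if $Z$ is a bounded continuous function of finitely many $W(g)$. By density in
$L^1$, this holds for every integrable $\sigma(W)$-measurable $Z$, in particular
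for $Z=Y(t,\theta)$. So the limit in \eqref{zero} equals $\E[\chi(\xi)]\;\E\int_QY$.
Since $\E[\chi(\xi)]>0$, the lemma follows.
\end{proof}

Fix a path for which Lemma \ref{null} holds, and set
$f:=\frac12\partial_0\varphi(u)$. The set $V:=\{u\in O\}$ is open in $Q$, has full
Lebesgue measure and contains the two sides $\theta\in\{0,1\}$. On a compact
subset of $V$, the functions $u^\gep$ stay in a fixed compact subset of $O$ for
small $\gep$, so the $f^\gep$ are uniformly bounded there. Moreover
$f^\gep\in A(u^\gep-\gep f^\gep)$, $u^\gep-\gep f^\gep\to u$, and $A$ has a closed
graph. By Lemma \ref{null} we conclude that
\begin{equation}\label{fconv}
f^\gep\to f\qquad\text{a.e.\ on $Q$ and in }L^1_{\rm loc}(V).
\end{equation}
By Fatou's lemma and Lemma \ref{bounds}, $f\in L^1(Q)$.

\subsection{The reflection term}\label{refl}
By Lemma \ref{bounds}, along some sequence $\gep\to0$ the measures
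$(f-f^\gep)\,dt\,d\theta$ and $|f-f^\gep|\,dt\,d\theta$ converge vaguely on the
locally compact space $Q$ to finite measures $\zeta$ and $\lambda$. We define
$\eta$ as the total variation of $\zeta$, so that $\zeta=v\,\eta$ with $|v|=1$. By
\eqref{fconv} we have $\eta(V)=0$. This is the contact condition, and it shows
that $\eta$ is singular with respect to the Lebesgue measure.

For $c\in O$, the monotonicity of $A_\gep$ and \eqref{yosida} give
\[
(u^\gep-c)\cdot(f-f^\gep)\leq|u^\gep-c|\,\big(|f|+|\partial_0\varphi(c)|\big).
\]
Since $u^\gep\to u$ uniformly, the singular measure $(u-c)\cdot v\,\eta$ is bounded
above by an absolutely continuous one, and is therefore non-positive. Letting $c$
range over $O\cap\bbQ^d$, we deduce from \eqref{normal} that $v=n(u)$
$\eta$-a.e. Hence
\begin{equation}\label{limit}
-f^\gep\,dt\,d\theta\ \longrightarrow\
-\tfrac12\,\partial_0\varphi(u)\,dt\,d\theta+n(u)\,\eta
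\qquad\text{vaguely on }Q.
\end{equation}

We can now pass to the limit in \eqref{weakappro}. We obtain \eqref{weak} whenever
$\lambda$ does not charge the boundary of $Q_{s,t}$ in $Q$, which excludes only
countably many values of $s$ and $t$, all smaller than $T$. By right-continuity,
\eqref{weak} holds for all $0<s\leq t\leq T$.

Finally, \eqref{weak} expresses $\int_{Q_{s,t}}h\cdot d\zeta$ as a measurable
function of $u$ and $W$ up to time $t$. As $\zeta$ does not charge the sides
$\theta\in\{0,1\}$, these integrals determine $\zeta$. Thus $\zeta$ does not depend
on the chosen sequence, \eqref{limit} holds as $\gep\to0$, and $\zeta$ and its total
variation $\eta$ are adapted to the filtration of $W$. So $(u,\eta,W)$ is a strong
solution.

\section{Pathwise uniqueness}

\begin{prop}
Two weak solutions $(u^1,\eta^1,W)$ and $(u^2,\eta^2,W)$ of \eqref{spde} with the
same initial condition are a.s.\ equal.
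\end{prop}

\begin{proof}
Fix $s>0$. On $Q_{s,T}$ consider $z:=u^1-u^2$ and
\[
\zeta:=n(u^1)\,\eta^1-n(u^2)\,\eta^2
-\tfrac12\big(\partial_0\varphi(u^1)-\partial_0\varphi(u^2)\big)\,dt\,d\theta.
\]
Near the sides $\theta\in\{0,1\}$, each $u^i$ stays in a compact subset of $O$, so
that $\eta^i$ vanishes and $\partial_0\varphi(u^i)$ is bounded there. Hence $\zeta$
is a finite measure which does not charge the sides. By \eqref{normal} and the
monotonicity of $\partial\varphi$, the measure $z\cdot\zeta$ is non-positive. By
\eqref{weak},
\begin{equation}\label{diff}
\langle z_t-z_s,h\rangle=\frac12\int_{Q_{s,t}}h''\cdot z+\int_{Q_{s,t}}h\cdot d\zeta.
\end{equation}
This extends to all $h\in C^2([0,1];\R^d)$ with $h(0)=h(1)=0$. Indeed, cutting $h$
off at distance $\delta$ from the endpoints changes $h''$ by $O(1/\delta)$ on a set
of length $O(\delta)$, on which $z$ tends to $0$ uniformly as $\delta\to0$.

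It follows that $z^j(t):=\int_0^1z_t\,e_j\,d\theta$ is continuous and of bounded
variation on $[s,T]$, with
$dz^j=-\frac12\pi^2j^2z^j\,dt+\int_0^1e_j(\theta)\,\zeta(dt,d\theta)$. By the chain
rule,
\[
|z^j(t)|^2\leq|z^j(s)|^2+2\int_{Q_{s,t}}e_j\,z^j\cdot d\zeta.
\]
Multiplying by $e^{-\pi^2j^2\delta/2}$ and summing over $j$, we get
\[
\langle z_t,P_\delta z_t\rangle\leq\|z_s\|^2+2\int_{Q_{s,t}}P_\delta z\cdot d\zeta.
\]
As $\delta\to0$, $P_\delta z\to z$ uniformly on $Q_{s,T}$, because $z$ is uniformly
continuous there and vanishes on the sides. Thus $\|z_t\|\leq\|z_s\|$. Since
$\E[\|z_s\|^2]\to0$ as $s\downarrow0$, we obtain $u^1=u^2$ a.s. Then \eqref{diff}
gives $\zeta=0$, that is $n(u^1)\,\eta^1=n(u^1)\,\eta^2$, and so $\eta^1=\eta^2$.
\end{proof}

Theorem \ref{main} is now proved.

\section{The reflection measure}

We turn to Theorem \ref{main2}, and we may assume $O\neq\R^d$. As in \cite{za,bou},
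the proof rests on integration by parts for an invariant measure. We perform it
only for the penalized equation, where no boundary term appears.

Let $\mu$ be the law of the Brownian bridge from $a$ to $b$. We have
$2A_\gep=\nabla\varphi_\gep$, where
$\varphi_\gep(y):=\inf_c\{\varphi(c)+|y-c|^2/\gep\}$ satisfies
$0\leq\varphi_\gep\leq\varphi$. For a path $y$ set
$U_\gep(y):=\int_0^1\varphi_\gep(y_\theta)\,d\theta$ and
$U(y):=\int_0^1\varphi(y_\theta)\,d\theta$, and let $\nu_\gep$ be the probability
measure proportional to $e^{-U_\gep}\mu$. Since $\mu(U<+\infty)>0$,
\begin{equation}\label{compare}
e^{-U}\mu\leq\nu_\gep\leq C\mu.
\end{equation}
We use two known properties of the Markov process on $H$ defined by the equation
\eqref{appro}, whose drift is Lipschitz. Write $\E_y$ for its expectation when it
starts from $y$. First, $\nu_\gep$ is invariant, see \cite[Section 8.6]{dpz}.
Second, since $A_\gep$ is monotone, Wang's Harnack inequality holds: for all Borel
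$R\geq0$, $s>0$ and $x,y\in H$,
\[
\big(\E_x[R(u^\gep_s)]\big)^2\leq e^{\|x-y\|^2/s}\;\E_y[R^2(u^\gep_s)],
\]
see \cite[Theorem 1.6 and Section 3]{drw}. Dividing by the exponential,
integrating against $\nu_\gep(dy)$ and using \eqref{compare}, we get
\begin{equation}\label{harnack}
\big(\E_x[R(u^\gep_s)]\big)^2\leq C_s\,\nu_\gep(R^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix rational times $0<s<T$, a point $c\in\bbQ^d$ and disjoint closed intervals
$I,J\subset\,]0,1[$ with rational endpoints. Choose a smooth $\psi_I\geq0$ which is
positive exactly in the interior of $I$. For a continuous path $y$ set
\[
F(y):=\Big(r-\max_I|y-c|\Big)^+,\qquad
q(y):=\max_J\big(\dist(y,O)-\dist(y,O^c)\big).
\]
Thus $q(y)=0$ means that, on $J$, the path stays in $\overline O$ and touches
$\partial O$. We claim that a.s.
\begin{equation}\label{claim}
X:=\int_{Q_{s,T}}\un{\{q(u_t)=0\}}\,F(u_t)\,\psi_I(\theta)\,\eta(dt,d\theta)=0.
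\end{equation}
By continuity of $u_t$, a point of $\{u\in\partial O\}$ lies outside $\cS$ if and
only if, for one of the countably many choices of $(s,T,c,I,J)$, it lies in
$Q_{s,T}$ and the integrand is positive there. So \eqref{claim} implies the
theorem.

We first note that $\mu(q=0)=0$. Indeed, up to time $\max J$ the law of the bridge
is equivalent to that of a Brownian motion. The latter is a.s.\ not on
$\partial O$ at time $\max J$. If it meets $\partial O$ earlier in $J$, then by the
strong Markov property it crosses the tangent hyperplane immediately after the
first such time. Hence the Lipschitz functions $F_j:=(1-j|q|)^+$ decrease to $0$
$\mu$-a.s. Define
\[
\Psi_\gep(y):=F_j(y)\,F(y)\int_0^1\psi_I\,|A_\gep(y)|\,d\theta,
\]
with $\Psi_\gep:=0$ on the rest of $H$. Below, $C$ may depend on $(s,T,c,I,J)$ but
not on $j$.

If $F(y)>0$ and $\theta\in I$, then $y_\theta-(c-a)$ is within distance $r$ of $a$,
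and \eqref{coer} gives $r|A_\gep(y_\theta)|\leq(c-a)\cdot A_\gep(y_\theta)+C$. With
$h:=(c-a)\,\psi_I$ we therefore have
\[
r\,\Psi_\gep(y)\leq(F_jF)(y)\,\big(\langle h,A_\gep(y)\rangle+C\big).
\]
On the other hand, differentiating the Cameron--Martin formula,
\[
\int F_jF\,\big(2\langle h,A_\gep(y)\rangle-\langle h'',y\rangle\big)\,d\nu_\gep
=\frac d{d\tau}\Big|_{\tau=0}\int(F_jF)(y+\tau h)\,d\nu_\gep.
\]
Since $h$ vanishes on $J$ and $F$ is $1$-Lipschitz for the uniform norm, the right
hand side is at most $\|h\|_\infty\,\nu_\gep(F_j)$. By \eqref{compare} it follows
that
\[
\nu_\gep(\Psi_\gep)\leq C\alpha_j,\qquad
\alpha_j:=\int F_j(y)\,(1+\|y\|)\,\mu(dy),
\]
and $\alpha_j\to0$ as $j\to\infty$.

Let $X_\gep:=\int_s^T\Psi_\gep(u^\gep_t)\,dt$ and
$R(y):=\big(\E_y\int_0^{T-s}\Psi_\gep(u^\gep_t)\,dt\big)^{1/2}$. By the Markov
property, Jensen's inequality, \eqref{harnack} and the invariance of $\nu_\gep$,
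\[
\big(\E\sqrt{X_\gep}\,\big)^2\leq\big(\E_x[R(u^\gep_s)]\big)^2
\leq C\,\nu_\gep(\Psi_\gep)\leq C\alpha_j.
\]
Now $(F_jF)(u^\gep_t)\to(F_jF)(u_t)$ uniformly in $t$, and $f^\gep$ is bounded in
$L^1(Q)$. The total variation of the limit in \eqref{limit} is at least $\eta$,
because $\eta$ is singular. By lower semicontinuity of the total variation,
$X\leq\liminf_{\gep\to0}X_\gep$. Fatou's lemma gives
$(\E\sqrt X)^2\leq C\alpha_j$, and \eqref{claim} follows on letting $j\to\infty$.
\end{proof}

\end{document}
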